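\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Dif}{\mathsf{T}}
\newcommand{\Shi}{\mathsf{S}}

\title{The $L^1$ half-space discrepancy of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck and Chen proved that every planar convex body contains $N$ points whose average discrepancy with respect to half-planes is $O(\log^2N)$. Chen and Travaglini obtained a polylogarithmic bound for cubes of any dimension. We show that no such bound holds for the ball in any dimension $d\geq3$. For $d=3$ we find the exact exponent: the smallest possible average discrepancy is $N^{1/7+o(1)}$. Equivalently, the best approximation of the uniform measure by $N$ equally weighted points of the ball has sliced $1$-Wasserstein error $N^{-6/7+o(1)}$.
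\end{abstract}

\section{Introduction}

The $L^1$ half-space discrepancy of a family $\X$ of $N$ points of $\R^d$, with respect to a probability measure $\mu$, is
\begin{equation}\label{eq:def}
\Delta(\mu,\X):=\int_{S^{d-1}}\int_\R\big|\#\{x\in\X: x\cdot e\leq r\}-N\mu(\{x: x\cdot e\leq r\})\big|\dd r\dd\sigma(e),
\end{equation}
where $\sigma$ is the uniform probability measure on the sphere. It measures how well $\X$ reproduces the mass on one side of a typical hyperplane. It also equals $N\,\SW_1(\mu,\mu_\X)$, where $\mu_\X$ is the empirical measure of $\X$ and $\SW_1$ is the sliced $1$-Wasserstein distance. In the classical setting, which goes back to Roth's problem on disc segments, $\mu$ is uniform on a convex body and $\X$ is chosen in that body.

\smallskip

If the $L^1$ norm in \eqref{eq:def} is replaced by the $L^2$ or the $L^\infty$ norm, the shape of the body plays no role. By the work of Beck \cite{Beck}, Alexander \cite{Alexander} and Matou\v{s}ek \cite{Matousek}, the optimal order is then $N^{\frac12-\frac1{2d}}$. The $L^1$ norm can be far smaller. Beck and Chen \cite{BeckChen} achieved $O(\log^2N)$ in every planar convex body. Chen and Travaglini \cite{ChenTravaglini} achieved $O(\log^dN)$ in the $d$-dimensional cube, when $N$ is the $d$-th power of an odd integer. To our knowledge it has remained open whether the theorem of Beck and Chen extends to all convex bodies in higher dimensions, and in particular to the unit ball $B^d$. We write
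\[\Delta_d(N):=\inf\{\Delta(\mu,\X):\X\subset B^d,\ \#\X=N\},\qquad \mu\text{ uniform on }B^d.\]
For $d\geq3$ we know of no earlier upper bound better than $N^{\frac12-\frac1{2d}}$, and of no lower bound that grows like a power of $N$.

\smallskip

A lower bound comes from optimal transport. Carlier, Figalli, M\'erigot and Wang \cite{CFMW} proved that $\mathcal W_1\lesssim\SW_1^{1/d}$ on a ball. They mollify a test function, write it as a superposition of one-dimensional profiles by Radon inversion, and bound the slope of these profiles. They show that the exponent is sharp by means of a thin perturbation with vanishing moments, which most projections do not see. Further comparison results are in \cite{NWS,Zighem}. Since $\mathcal W_1(\mu,\mu_\X)\gtrsim N^{-1/d}$, their inequality gives $\Delta_d(N)\gtrsim1$. It applies equally to the cube, so a polynomial bound has to use the boundary of the ball.

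The following heuristic shows how the boundary enters when $d=3$. The layer of thickness $\eps$ along the sphere consists of about $\eps^{-1}$ caps of width $\sqrt\eps$. A typical plane meets $\eps^{-1/2}$ of them, and one expects each of these to contribute about $1$ to \eqref{eq:def}. One may also leave the layer empty and restore its moments slightly deeper. Only nearly tangent planes notice this, at a total cost $N\eps^3$. The two costs balance at $\eps=N^{-2/7}$, where both equal $N^{1/7}$. The difficulty is to prove that the contributions of the caps really add up. In $L^1$ there is no orthogonality, and the interior of the ball carries much more $L^2$ mass than the layer.

\subsection*{Contributions} In Section \ref{sec:three} we prove that
\[\Delta_3(N)=N^{\frac17+o(1)}.\]
For the lower bound we apply the Radon inversion argument of \cite{CFMW} to test functions supported in the boundary layer. Their profiles are too steep for a direct estimate. However, convexity forces the discrepancy function to have its spectrum in a light cone, and we prove an $L^1$ inequality for such functions (Theorem \ref{th:cone}) which supplies the missing factor. The matching construction, in Section \ref{sec:sharp}, starts from a perturbation with vanishing moments, as in \cite{CFMW}. In Section \ref{sec:higher} we deduce that, for every $d\geq3$,
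\[N^{\frac1{d+4}-o(1)}\leq\Delta_d(N)\leq N^{\frac{d-2}{2d+1}+o(1)}.\]
Thus the theorem of Beck and Chen fails in every dimension above two. We do not determine the exact exponent when $d\geq4$.

\section{Sharp estimates for the three-dimensional ball}\label{sec:three}

\subsection{Notations and preliminaries}\label{sec:prel}
With Section \ref{sec:higher} in mind, we fix $\gamma\geq0$ and let $\mu_\gamma$ be the probability measure on $B^3$ with density proportional to $(1-|x|^2)^\gamma$. We fix $N$ points $\X\subset B^3$ and set $\Delta=\Delta(\mu_\gamma,\X)$. Constants $c,C>0$ may change from line to line. The spectrum of a function is the support of its Fourier transform $\hat f(\zeta)=\int f(x)e^{-i\zeta\cdot x}\dd x$.

\smallskip

\textbf{The paraboloid.} Write $x=(x',x_3)$. After a rotation, $(0,0,1)\notin\X$. The projective map $x\mapsto(x',1+x_3)/(1-x_3)$ sends the rest of the ball onto $\{\rho\geq0\}$, where
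\[\rho(x):=x_3-|x'|^2.\]
Until Section \ref{sec:sharp}, $\mu$ and $\X$ denote the images of $\mu_\gamma$ and of the points, and $\nu:=\sum_{x\in\X}\delta_x-N\mu$. The density of $\mu$ is comparable to $\rho^\gamma$ on $\{|x'|\leq1,\ 0<\rho\leq1\}$. For $z\in\R^2$ and $a\in\R$ we put
\[L_z(x):=2z\cdot x'-x_3,\qquad D(z,a):=\nu(\{L_z+a>0\}).\]
This half-space comes from the half-space $\{n\cdot x+a-1>0\}$ of the original space, where $n=(2z,-a-1)$. In these coordinates the measure $\dd r\dd\sigma$ on planes is a constant multiple of $|n|^{-4}\dd z\dd a$. Hence
\begin{equation}\label{eq:weight}
\iint\frac{|D(z,a)|}{(1+|z|+|a|)^4}\dd z\dd a\leq C\Delta .
\end{equation}

\textbf{Radon inversion.} For $f\in C_c^\infty(\R^3)$ and $k\geq0$ let
\[\Rad_kf(z,a):=\int f(x)\,\delta^{(k)}(L_z(x)+a)\dd x=\int_{\R^2}(\partial_3^kf)(x',2z\cdot x'+a)\dd x'.\]
Thus $\Rad_k=\partial_a^k\Rad_0$. The Fourier transform of $\Rad_0f$ in $a$ is $\hat f(-2\tau z,\tau)$, and the map $(z,\tau)\mapsto(-2\tau z,\tau)$ has Jacobian $4\tau^2$. The inversion and Plancherel formulas give
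\begin{equation}\label{eq:planch}
f(x)=-\frac1{\pi^2}\int\Rad_2f(z,-L_z(x))\dd z,\qquad \|\Rad_1f\|_{2}=\pi\|f\|_{2}.
\end{equation}
Since $\partial_aD(z,\cdot)$ is the image of $\nu$ under $-L_z$, an integration by parts yields
\begin{equation}\label{eq:inv}
\int f\dd\nu=\frac1{\pi^2}\iint D\,\Rad_3f\dd z\dd a .
\end{equation}
For small $\eps>0$ we consider the layer
\[\mathcal L:=\{|x'|\leq1/4,\ \eps\leq\rho\leq2\eps\}.\]
On the plane $\{L_z+a=0\}$ we have $\rho=a+|z|^2-|z-x'|^2$. So the plane meets $\mathcal L$ above a part of an annulus, of area at most $C\eps/(1+|z|)$, and it misses $\mathcal L$ unless $|a|\leq C(1+|z|)$. Moreover, in the definition of $\Rad_k$ we may replace $\partial_3$ by the derivative along $-\nabla L_z/|\nabla L_z|^2$. Therefore, if $f$ is supported in $\mathcal L$,
\begin{equation}\label{eq:crude}
|\Rad_kf(z,a)|\leq\frac{C_k\,\eps\,\|\nabla^kf\|_\infty}{(1+|z|)^{k+1}},\qquad\Big|\int f\dd\nu\Big|\leq C\eps\|\nabla^3f\|_\infty\Delta .
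\end{equation}
The second bound follows from the first, \eqref{eq:weight} and \eqref{eq:inv}. It is the estimate of \cite{CFMW}, localized to the layer.

\smallskip

\textbf{The light cone.} We also parametrize planes by $X=(z,t)\in\R^2\times\R$, with $a=t^2-|z|^2$. We then write $D(X)$ and $\Rad_kf(X)$, and
\[A_X(x):=L_z(x)+a=t^2-|z-x'|^2-\rho(x).\]
The variable dual to $X$ is $\zeta=(\xi,\tau)$, and $\Gamma:=\{|\xi|\leq\tau\}$. We claim that
\begin{equation}\label{eq:spec}
|t|D(X)\ \text{ has its spectrum in }\Gamma\cup(-\Gamma).
\end{equation}
On the two tubes $\{\pm\operatorname{Im}t>|\operatorname{Im}z|\}$, the quadratic form $t^2-z\cdot z$ omits $[0,\infty)$. For $\rho\geq0$, the principal branch of $\log(z\cdot z+\rho-t^2)$ is therefore holomorphic there, with tempered growth. By the Paley--Wiener theorem for tubes \cite[Section 7.4]{Hormander}, its two boundary values have spectra in $\Gamma$ and $-\Gamma$. Their difference is a multiple of $\operatorname{sgn}(t)\mathbf 1_{\{t^2>|z|^2+\rho\}}$. Translating in $z$, integrating against $\nu$ and multiplying by $t$ gives \eqref{eq:spec}. This is where we use that the points lie in the ball.

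For $\theta\in\T=\R/2\pi\mathbb Z$ let $u_\theta=(\cos\theta,\sin\theta)$ and $\ell_\theta=(u_\theta,1)$, so that $\zeta\cdot\ell_\theta\geq0$ on $\Gamma$. The Poisson average at height $y>0$ along $\ell_\theta$ is
\[P^y_\theta f(X):=\frac1\pi\int_\R f(X+ry\ell_\theta)\frac{\dd r}{1+r^2}.\]
Its Fourier multiplier is $e^{-y|\zeta\cdot\ell_\theta|}$. To an arc $I\subset\T$ of length $s$ and centre $\theta_I$ we attach the box
\[U_I:=\{a_0\ell_{\theta_I}+a_1s\,\ell'_{\theta_I}+a_2s^2\ell''_{\theta_I}:|a_0|,|a_1|,|a_2|\leq1\},\]
where primes are derivatives in $\theta$. Its volume is $8s^3$.

\subsection{A lower bound for the discrepancy}

\begin{Thm}\label{th:lower}
For every $\gamma\geq0$ and $\kappa>0$ there is $c>0$ such that every family $\X$ of $N$ points of $B^3$ satisfies
\[\Delta(\mu_\gamma,\X)\geq c\,N^{\frac1{7+2\gamma}-\kappa}.\]
\end{Thm}

Together with Theorem \ref{th:upper} below, the case $\gamma=0$ gives our main result.

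\begin{Cor}
One has $\Delta_3(N)=N^{1/7+o(1)}$. If $\mu_0$ is the uniform measure on $B^3$, the infimum of $\SW_1(\mu_0,\mu_\X)$ over families of $N$ points of $B^3$ is $N^{-6/7+o(1)}$.
\end{Cor}

Theorem \ref{th:lower} rests on an improvement of \eqref{eq:crude} for a special class of test functions. Fix a family $\mathcal B$ of about $\eps^{-2}$ balls of radius $\eps/20$, whose doubles are disjoint and contained in $\mathcal L$. For $B\in\mathcal B$ let $0\leq\chi_B\leq1$ be a rescaled copy of a fixed bump, supported in $B$ and equal to $1$ on the concentric ball of half the radius. Let $Z:=\{v\in\R^2:2\leq|v|\leq3\}$.

\begin{prop}\label{prop:layer}
Let $0<\kappa<1/10$, and let $\eps$ be small in terms of $\kappa$. For $B\in\mathcal B$ and $v\in Z$ let $\psi_{B,v}:\R\to[-1,1]$ have its spectrum in $[-\eps^{-3/2},\eps^{-3/2}]$ and depend measurably on $v$. Set
\[\phi(x):=\int_Z\sum_{B\in\mathcal B}\chi_B(x)\,\psi_{B,v}(L_v(x))\dd v .\]
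Then $|\int\phi\dd\nu|\leq C_\kappa\,\eps^{-2-C\kappa}\Delta$, where the constant $C$ in the exponent is absolute.
\end{prop}

Thus $\phi$ costs essentially no more than a function which is smooth at scale $\eps$, although it may oscillate at scale $\eps^{3/2}$.

\begin{proof}[Proof of Theorem \ref{th:lower}]
It suffices to consider large $N$. For the remaining values, compactness bounds $\Delta$ from below. Let $c_0>0$ be a small constant, and define $\eps$ and $M$ by
\[M:=N\eps^{3+\gamma}=c_0\,\eps^{-1/2}.\]
Then $M$ is of order $N^{1/(7+2\gamma)}$, and $N\mu(B)$ is comparable to $M$ for $B\in\mathcal B$. We may assume that $\Delta\leq M$.

Apply \eqref{eq:crude} to a sum of bumps equal to $1$ on the balls of $\mathcal B$ and supported in their doubles. It shows that these balls contain at most $CM\eps^{-2}$ points of $\X$ altogether. Hence at least half of them contain at most $C_0M$ points each, with $C_0$ independent of $c_0$. We call these balls good, and we take $\psi_{B,v}=0$ for the others.

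Let $k\geq0$ be a Schwartz function on $\R$ with integral $1$ and spectrum in $[-1,1]$. For a good ball $B$, let $E_{B,v}$ be the set of real numbers at distance at least $C_1\eps^{3/2}$ from $L_v(\X\cap B)$. Let $\psi_{B,v}$ be the convolution of $\mathbf 1_{E_{B,v}}$ with $\eps^{-3/2}k(\eps^{-3/2}\,\cdot)$. Then
\[\sum_{x\in\X}\chi_B(x)\psi_{B,v}(L_v(x))\leq C_0M\int_{|r|\geq C_1}k(r)\dd r .\]
The image of $N\chi_B\mu$ under $L_v$ has mass at least $c_1M$ and density at most $CM/\eps$. Also $\int(1-\psi_{B,v})\leq2C_1\eps^{3/2}C_0M$. Therefore
\[N\int\chi_B\,\psi_{B,v}\circ L_v\dd\mu\geq(c_1-CC_0C_1c_0)M .\]
Choosing first $C_1$ large and then $c_0$ small, we get $\int\chi_B\,\psi_{B,v}\circ L_v\dd\nu\leq-c_1M/2$ for all good $B$ and all $v$. So $|\int\phi\dd\nu|\geq cM\eps^{-2}$, and Proposition \ref{prop:layer} gives $\Delta\geq c\,\eps^{C\kappa}M$. Since $\kappa$ is arbitrary, the theorem follows.
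\end{proof}

\subsection{Proof of Proposition \ref{prop:layer}}
We shall use the following inequality, which is proved in Section \ref{sec:cone}.

\begin{Thm}\label{th:cone}
Let $y,A>0$ and $R\geq2$. Let $G\in L^1(\R^3)$ have its spectrum in $\Gamma\cap\{\tau\leq R/y\}$. Let $b(\theta,X)$ be a bounded measurable function that vanishes for $|X|>Ry$. Assume that
\begin{equation}\label{eq:carl}
\int_I\int_U|b|^2\dd X\dd\theta\leq A^2|U|
\end{equation}
for every arc $I$ and every translate $U$ of $yU_I$. Then, with an absolute constant $C$,
\[\int_\T\int_{\R^3}|P_\theta^y\partial_tG|\,|b|\dd X\dd\theta\leq CA\,y^{-1}R^{3/4}(\log R)^3\|G\|_1 .\]
\end{Thm}

In this subsection $F_1\lessapprox F_2$ means $F_1\leq C_\kappa\eps^{-C\kappa}F_2$, with an absolute constant in the exponent.

\smallskip

\textbf{Step 1: localization in frequency and direction.} A smooth dyadic decomposition writes each $\psi_{B,v}$ as a sum of uniformly bounded pieces. One piece has its spectrum in $\{|\tau|\leq C\eps^{-1-2\kappa}\}$. By \eqref{eq:crude}, its contribution is $\lessapprox\eps^{-2}\Delta$. The other pieces have spectra in $\{1/(2w)\leq|\tau|\leq2/w\}$, where $w$ takes $O(\log(1/\eps))$ values with
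\[c\,\eps^{3/2}\leq w\leq\eps^{1+2\kappa}.\]
We fix $w$ and keep the notation $\psi_{B,v}$ and $\phi$ for the corresponding piece. We put
\[\eta:=w/\eps,\qquad\phi_v:=\sum_B\chi_B\,\psi_{B,v}\circ L_v ,\]
so that $|\nabla^k\phi_v|\leq C_kw^{-k}$. It is enough to prove
\begin{equation}\label{eq:goal}
\Big|\int\phi\dd\nu\Big|\lessapprox\big(\eps^{-1/2}w^{-1}+\eps^{-1}\big)\Delta .
\end{equation}

Suppose that $|z-v|\geq\eta\eps^{-\kappa}$. The plane $\{L_z+a=0\}$ then has a unit tangent vector along which $L_v$ has slope at least $c\eta\eps^{-\kappa}$. The function $\psi_{B,v}$ has a $J$-th antiderivative bounded by $C_Jw^J$, and $\chi_B$ is smooth at scale $\eps$. Each integration by parts along that vector therefore gains a factor $\eps^\kappa$ in the first estimate of \eqref{eq:crude}. After sufficiently many of them we get $|\Rad_3\phi_v(z,a)|\leq C_\kappa(1+|z|)^{-4}$.

Let $\omega_v(z)$ be a bump equal to $1$ for $|z-v|\leq\eta\eps^{-\kappa}$ and supported in $|z-v|\leq2\eta\eps^{-\kappa}$. From \eqref{eq:weight}, \eqref{eq:inv} and the change of variable $a=t^2-|z|^2$, $t>0$, we obtain
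\begin{equation}\label{eq:main}
\int\phi\dd\nu=\frac1{\pi^2}\int D\,\partial_tg\dd X+O(\Delta),\qquad g(X):=\mathbf 1_{\{t>0\}}\int_Z\omega_v(z)\Rad_2\phi_v(X)\dd v .
\end{equation}
The function $g$ is supported in $\{|z|\leq4,\ 1\leq t\leq4\}$. By \eqref{eq:crude},
\begin{equation}\label{eq:gbound}
|\partial_t^kg|\leq C_k\,\eta^2\eps^{-2\kappa}\cdot\eps w^{-2-k}=C_k\,\eps^{-1-2\kappa}w^{-k}.
\end{equation}

\textbf{Step 2: passage to the forward cone.} Fix a real Schwartz function $\Upsilon$ with spectrum in the unit ball, positive on $\{|X|\leq10\}$, and let $V:=\Upsilon|t|D$. By \eqref{eq:weight}, $\|V\|_1\leq C\Delta$. By \eqref{eq:spec}, the spectrum of $V$ lies within distance $1$ of $\Gamma\cup(-\Gamma)$.

Put $\Lambda:=\eps^{-\kappa}/w$. Using smooth multipliers in $\tau$, write $V=V_0+2\operatorname{Re}V_++V_\infty$, where $V_0$, $V_+$ and $V_\infty$ have spectra in $\{|\tau|\leq20\}$, $\{10\leq\tau\leq2\Lambda\}$ and $\{|\tau|\geq\Lambda\}$. Substitute $D=V/(t\Upsilon)$ in \eqref{eq:main}. By \eqref{eq:gbound}, the term $V_0$ contributes $\lessapprox\eps^{-1}\Delta$, after one integration by parts. The term $V_\infty$ contributes $O(\Delta)$, since each further derivative moved onto $g$ gains $(\Lambda w)^{-1}=\eps^\kappa$.

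The function $G:=e^{2it}V_+$ has its spectrum in $\Gamma\cap\{\tau\leq3\Lambda\}$, and $\|G\|_1\leq C\Delta\log\Lambda$. Let $m:=e^{-2it}/(t\Upsilon)$. After one more integration by parts, \eqref{eq:goal} is reduced to
\begin{equation}\label{eq:goal2}
\Big|\int\partial_tG\;mg\dd X\Big|\lessapprox\eps^{-1/2}w^{-1}\|G\|_1 .
\end{equation}

\textbf{Step 3: decomposition into caps.} Tile $\R^2$ by squares of side $\sqrt\eps$ with centres $c_j$. Group the balls $B$ according to the square that contains the first two coordinates of their centre. This gives $\phi_v=\sum_j\phi_{v,j}$ and $g=\sum_jg_j$. Let $K_j$ be the union of the balls of the $j$-th group, and let $\theta_j(z)$ be the argument of $z-c_j$. Let $\beta$ be a bump on $\T$ of integral $1$, supported in $\{|\theta|\leq\sqrt\eps\}$. Then $mg=\int_\T g^\theta\dd\theta$, where
\[g^\theta(X):=m(X)\sum_j\beta(\theta-\theta_j(z))\,g_j(X).\]

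We now estimate the derivatives of $g^\theta$ under $\partial_\ell:=\ell_\theta\cdot\nabla$. The point $q:=z-tu_\theta$ is constant on lines parallel to $\ell_\theta$. On the support of the $j$-th term we have $|q-c_j|\leq C\sqrt\eps$. In particular, only boundedly many $j$ contribute for given $(\theta,X)$. Introduce the affine function
\[\Pi_q(x):=|x'-q|^2+\rho(x).\]
Then $A_X(x)=2t\,u_\theta\cdot(x'-q)-\Pi_q(x)$, so that $t\,\partial_\ell A_X=A_X+\Pi_q$. Since $r\delta^{(k+1)}(r)=-(k+1)\delta^{(k)}(r)$, on each such line
\begin{equation}\label{eq:ray}
t\,\partial_\ell\Rad_kf=\Rad_{k+1}(\Pi_qf)-(k+1)\Rad_kf .
\end{equation}
When $|q-c_j|\leq C\sqrt\eps$, the function $\Pi_q/\eps$ is a combination, with bounded coefficients, of the constant $1$, of $\Pi_{c_j}/\eps$, and of the two coordinates of $(x'-c_j)/\sqrt\eps$. These four functions are bounded on $K_j$ and have gradients $O(1/\eps)$.

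Let $\mathcal F_k(v,j)$ be the finite set of functions $(w\partial_3)^{i+1}(Q\phi_{v,j})$, where $i\leq k$ and $Q$ is a monomial of degree $i$ in these four functions. Each $f\in\mathcal F_k(v,j)$ is supported in $K_j$ and satisfies $|f|+w|\nabla f|\leq C_k$. Iterating \eqref{eq:ray} and using $\eta\eps=w$, we see that $(\eta\partial_\ell)^k\Rad_2\phi_{v,j}$ is a combination, with bounded coefficients, of the functions $w^{-1}\Rad_1f$ with $f\in\mathcal F_k(v,j)$.

The other factors in $g^\theta$ are harmless. The functions $m$ and $\omega_v$ are smooth at scale $\eta$. On the relevant set, $z-c_j=tu_\theta+(q-c_j)$, so all derivatives of $\theta_j$ along $\ell_\theta$ are $O(\sqrt\eps)$. We conclude that
\begin{equation}\label{eq:point}
|(\eta\partial_\ell)^kg^\theta(X)|\leq\frac{C_k}{w\sqrt\eps}\sum_{j:\,|\theta_j(z)-\theta|\leq\sqrt\eps}\ \int_{Z\cap\{|v-z|\leq2\eta\eps^{-\kappa}\}}\ \sum_{f\in\mathcal F_k(v,j)}|\Rad_1f(X)|\dd v .
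\end{equation}
For $1\leq t\leq4$, the plane $\{A_X=0\}$ meets $K_j$ above a set of area $O(\eps^{3/2})$. Hence $|\Rad_1f|\leq C_k\eps^{3/2}/w$, and
\begin{equation}\label{eq:sup}
|(\eta\partial_\ell)^kg^\theta|\leq C_k\,\eps^{-1-2\kappa}.
\end{equation}

Put $y:=\eta\eps^\kappa$. For $p\geq0$, Taylor's formula gives
\[1=e^{-yp}\sum_{k<J}\frac{(yp)^k}{k!}+(yp)^J\int_0^1\frac{r^{J-1}}{(J-1)!}e^{-ryp}\dd r .\]
We use it with $p=\zeta\cdot\ell_\theta$, which is nonnegative on the spectrum of $G$. The operators $P_\theta^{ry}$ are contractions of $L^1$, and $\|\partial_tG\|_1\leq C\Lambda\|G\|_1$. By \eqref{eq:sup}, if $J$ is large in terms of $\kappa$,
\begin{equation}\label{eq:taylor}
\int\partial_tG\;g^\theta\dd X=\int P^y_\theta\partial_tG\;b(\theta,\cdot)\dd X+O(\|G\|_1),\qquad b(\theta,\cdot):=\sum_{k<J}\frac{(iy\partial_\ell)^k}{k!}g^\theta .
\end{equation}

\textbf{Step 4: the condition \eqref{eq:carl}.} We claim that $b$ satisfies \eqref{eq:carl} with $A^2\lessapprox\eps^{-3/2}$. Let $I$ be an arc of length $s$, and let $U$ be a translate of $yU_I$ that meets the support of $b$. If $s\leq\sqrt\eps$, the claim follows from \eqref{eq:sup}. Assume now that $s\geq\sqrt\eps$.

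Let $U_j$ be the set of $X\in U$ with $|z|\leq4$, $1\leq t\leq4$ and $|\theta_j(z)-\theta_I|\leq2s$. The values of $v$ that occur in \eqref{eq:point} for $X\in U$ fill an area $\lessapprox\eta^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\int_I\int_U|b|^2\lessapprox\frac{\eta^4}{w^2\sqrt\eps}\ \sup_v\sum_j\sum_{f\in\mathcal F_J(v,j)}\int_{U_j}|\Rad_1f|^2\dd X .
\end{equation}

Fix $X_0=(z_0,t_0)\in U$ and write $u=u_{\theta_I}$. Let $X\in U_j$, and let $x\in K_j$ satisfy $A_X(x)=0$. Then
\[(z-x')\cdot u=t+O(s^2),\qquad(z-x')\cdot u^\perp=O(s).\]
The difference $(\tilde z,\tilde t)=X-X_0$ satisfies $\tilde t=O(\eta)$, $\tilde z\cdot u=\tilde t+O(\eta s^2)$ and $\tilde z\cdot u^\perp=O(\eta s)$. Therefore
\[A_{X_0}(x)=-2t\tilde t+2(z-x')\cdot\tilde z+\tilde t^{\,2}-|\tilde z|^2=O(\eta s^2).\]
So we may multiply $f$ by a smooth cutoff to $\{|A_{X_0}|\leq C\eta s^2\}$ without changing $\Rad_1f$ on $U_j$. By the Plancherel identity in \eqref{eq:planch},
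\[\int_{U_j}|\Rad_1f|^2\dd X\leq C_J\big|K_j\cap\{|A_{X_0}|\leq C\eta s^2\}\big| .\]
The sets $K_j$ are disjoint. If $U_j$ contributes to \eqref{eq:cs}, the argument of $z_0-x'$ is $\theta_I+O(s)$ for all $x\in K_j$. For each value of $\rho\in[\eps,2\eps]$, the point $x'$ thus lies in an annular sector of width $O(\eta s^2)$ and angle $O(s)$. Hence the sum in \eqref{eq:cs} is $O(\eps\eta s^3)$. Since $\eta^3s^3\lessapprox|U|$, we get
\[\int_I\int_U|b|^2\lessapprox\sqrt\eps\,\eta^2w^{-2}|U|=\eps^{-3/2}|U|,\]
which is the claim.

We finally apply Theorem \ref{th:cone} with $R=3y\Lambda=3/\eps$. The support condition holds because $Ry\geq c\,\eps^{\kappa-1/2}$. Integrating \eqref{eq:taylor} in $\theta$, we find
\[\Big|\int\partial_tG\;mg\dd X\Big|\lessapprox\eps^{-3/4}\eta^{-1}\eps^{-3/4}\|G\|_1=\eps^{-1/2}w^{-1}\|G\|_1 .\]
This is \eqref{eq:goal2}, and the proposition is proved. \qed

\subsection{Proof of Theorem \ref{th:cone}}\label{sec:cone}
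We damp the large values of $G$ by outer functions, as in the solution of Littlewood's conjecture by McGehee, Pigno and Smith \cite{MPS}. Here each direction $\ell_\theta$ needs its own outer function. We compare these by a Rademacher--Menshov argument, a device used for directional Hilbert transforms in \cite{CDR}. Lemma \ref{lem:B} is a weighted variant of the Kakeya-type estimates for the cone in \cite{MSS,GWZ}.

By scaling we take $y=A=1$, and we write $P_\theta=P^1_\theta$. Let $\Shi f(z,t):=f(z,t+1/R)$ and $\Dif:=\Shi-\mathrm{Id}$. The symbol $i\tau/(R(e^{i\tau/R}-1))$ is smooth at scale $R$ on $\{|\tau|\leq2R\}$. So $\partial_tG=R\,\Dif\tilde G$, where $\tilde G$ has the same spectrum as $G$ and $\|\tilde G\|_1\leq C\|G\|_1$. After renaming $\tilde G$ and normalizing, it suffices to prove that
\begin{equation}\label{eq:conegoal}
\iint|P_\theta\Dif G|\,|b|\leq CR^{-1/4}(\log R)^3\qquad\text{when }\|G\|_1=1 .
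\end{equation}

Let $G^*$ be the convolution of $|G|$ with $R^3(1+R|X|)^{-4}$. Since the spectrum of $G$ lies in a ball of radius $2R$,
\[|G|+|\Shi G|\leq CG^*,\qquad|\nabla G^*|\leq4RG^*,\qquad\|G^*\|_1\leq C,\qquad G^*\leq R^3 .\]
For $\lambda>0$ put $h_\lambda:=\log_+(G^*/\lambda)$. This function is Lipschitz and compactly supported. Using $(\log_+r)^2\leq r$ and Markov's inequality, we have
\begin{equation}\label{eq:h}
\|h_\lambda\|_2^2+R^{-2}\|\nabla h_\lambda\|_2^2\leq C/\lambda,\qquad\|G^*e^{-h_\lambda}\|_2^2\leq C\lambda,\qquad G^*e^{-h_\lambda}\leq\lambda .
\end{equation}

Let $\lambda_k:=2^{-k}R^3$, and let $k_0=O(\log R)$ be the first index with $\lambda_{k_0}\leq R^{-3}$. The sets $\Omega_k:=\{(\theta,X):P_\theta h_{\lambda_k}(X)\leq1\}$ decrease with $k$, and $\Omega_0$ is the whole space. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:A} and \ref{lem:B} below,
\begin{align*}
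\iint_{\Omega_k\setminus\Omega_{k+1}}|P_\theta\Dif G|\,|b|
&\leq e\Big(\iint|P_\theta\Dif G|^2e^{-2P_\theta h_{\lambda_k}}\Big)^{1/2}\Big(\iint|b|^2|P_\theta h_{\lambda_{k+1}}|^2\Big)^{1/2}\\
&\leq CR^{-1/4}(\log R)^2 .
\end{align*}
Condition \eqref{eq:carl} with $I=\T$ gives $\|b\|_2^2\leq CR^3$. So, by Lemma \ref{lem:A}, the integral over $\Omega_{k_0}$ is at most $CR^{-1/4}\log R$. Summing over $k<k_0$ proves \eqref{eq:conegoal}. \qed

\medskip

In the two lemmas we write $h=h_\lambda$ and, for fixed $\zeta$, $p(\theta)=\zeta\cdot\ell_\theta=\tau+\xi\cdot u_\theta$.

\begin{Lem}\label{lem:A}
One has $\displaystyle\iint|P_\theta\Dif G|^2e^{-2P_\theta h}\dd X\dd\theta\leq CR^{-1/2}(\log R)^2\lambda$.
\end{Lem}

\begin{proof}
Let $K=2^n\in[\sqrt R,2\sqrt R)$, and let $\theta_j=\theta_0+2\pi j/K$ for $0\leq j<K$. By averaging over $\theta_0$, it is enough to bound the sum of the $X$-integrals over these $K$ directions by $C(\log R)^2\lambda$. We abbreviate $P_j=P_{\theta_j}$.

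The set $\{\theta:|p(\theta)|\leq r\}$ consists of at most two arcs, of total length at most $C(r/|\zeta|)^{1/2}$. Hence
\[\sum_je^{-2|p(\theta_j)|}\leq C\big(1+(R/|\zeta|)^{1/2}\big).\]
Since $|e^{i\tau/R}-1|\leq\min(2,|\zeta|/R)$, Plancherel's theorem gives
\begin{equation}\label{eq:bessel}
\sum_j\|P_j\Dif f\|_2^2\leq C\|f\|_2^2\qquad\text{for every }f\in L^2(\R^3).
\end{equation}

Let $H_j$ be the Hilbert transform along $\ell_{\theta_j}$, with multiplier $-i\operatorname{sgn}p(\theta_j)$, and let
\[W_j:=\exp(-h-iH_jh).\]
On every line parallel to $\ell_{\theta_j}$, both $W_j$ and $G$ are boundary values of bounded holomorphic functions on the upper half-plane. For $G$ this holds because its spectrum lies in $\Gamma$. The Poisson integral is multiplicative on such functions, and $P_jW_j=\exp(-C_jh)$ with $C_j:=P_j(1+iH_j)$. The quantity to be estimated is therefore $\sum_j\|P_j(W_j\Dif G)\|_2^2$. We split it using
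\[W_j\Dif G=\Dif(GW_j)-\Shi G\cdot\Dif W_j .\]

For the second term, note that $|\Shi G\,W_j|$ and $|\Shi G\,\Shi W_j|$ are at most $C\lambda$ by \eqref{eq:h}. The same is true of their Poisson integrals. From $|e^{-\alpha}-e^{-\alpha'}|\leq\max(|e^{-\alpha}|,|e^{-\alpha'}|)|\alpha-\alpha'|$ we obtain
\[|P_j(\Shi G\cdot\Dif W_j)|=|P_j\Shi G|\,\big|e^{-\Shi C_jh}-e^{-C_jh}\big|\leq C\lambda\,|\Dif C_jh| .\]
We have $\|\Dif C_jh\|_2\leq2\|P_j\Dif h\|_2$. By \eqref{eq:bessel} and \eqref{eq:h}, these terms contribute at most $C\lambda^2\|h\|_2^2\leq C\lambda$.

For the first term, let $j(l)$ be the largest multiple of $2^l$ not exceeding $j$. Then
\[GW_j=GW_0+\sum_{l=0}^{n-1}G\,(W_{j(l)}-W_{j(l+1)}).\]
By \eqref{eq:bessel} and \eqref{eq:h}, $\sum_j\|P_j\Dif(GW_0)\|_2^2\leq C\lambda$. For fixed $l$, the $l$-th summand depends only on $j(l)$. Its modulus is at most $C\lambda|(H_{j(l)}-H_{j(l+1)})h|$, because all the $W_j$ have the same modulus $e^{-h}$. We apply \eqref{eq:bessel} to each group of indices with a given value of $j(l)$, and get
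\[\sum_j\big\|P_j\Dif\big(G(W_{j(l)}-W_{j(l+1)})\big)\big\|_2^2\leq C\lambda^2\sum_{j\in2^l\mathbb Z,\ 0\leq j<K}\|(H_j-H_{j(l+1)})h\|_2^2 .\]
The arcs $[\theta_{j(l+1)},\theta_j]$ in the last sum have disjoint interiors, and $p$ changes sign at most twice on $\T$. So, for almost every $\zeta$, at most two of the multipliers in this sum are nonzero. The right-hand side is thus at most $C\lambda^2\|h\|_2^2\leq C\lambda$. The triangle inequality over the $n+1=O(\log R)$ levels finishes the proof.
\end{proof}

\begin{Lem}\label{lem:B}
One has $\displaystyle\iint|b|^2|P_\theta h|^2\dd X\dd\theta\leq C(\log R)^2/\lambda$.
\end{Lem}

\begin{proof}
For a dyadic arc $I$ of length $s=2\pi2^{-l}$ put
\[r_I:=s|p'(\theta_I)|+s^2|p''(\theta_I)|,\qquad a_I(\zeta):=\exp(-|p(\theta_I)|-r_I).\]
Let $m_\T=a_\T$. For $l\geq1$ let $m_I=a_I-a_{I^+}$, where $I^+$ is the parent of $I$. Define $h_I$ by $\hat h_I=m_I\hat h$. As $I$ shrinks to $\theta$, the multiplier $a_I$ tends to $e^{-|p(\theta)|}$. So $P_\theta h=\sum_{I\ni\theta}h_I$ in $L^2$.

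Since $p'$ is a combination of $\cos\theta$ and $\sin\theta$, the quantities $r_I$, $r_{I^+}$ and $\int_I|p'|$ are comparable, and $p$ oscillates by at most $Cr_I$ on $I^+$. It follows that, for $l\geq1$,
\[\tilde m_I:=(1+|p(\theta_I)|+r_I)^2|m_I|\leq Cr_Ie^{-c(|p(\theta_I)|+r_I)}\leq C\int_I|p'|e^{-c'|p|}\dd\theta .\]
The function $p$ is monotone on two complementary arcs, so $\sum_{|I|=s}\tilde m_I\leq C$. Also $\tilde m_I\leq C\min(1,s|\zeta|)$. Therefore
\[\sum_{|I|=s}\tilde m_I^2\leq C\min(1,s|\zeta|)\quad(l\geq1),\qquad\tilde m_\T\leq C .\]

Tile $\R^3$ by translates $U$ of $U_I$. By the Sobolev embedding on a cube, $|U|\sup_U|h_I|^2$ is bounded by a constant times the sum of the squared $L^2(U)$ norms of the derivatives of $h_I$ of order at most two along $\ell_{\theta_I}$, $s\ell'_{\theta_I}$ and $s^2\ell''_{\theta_I}$. With \eqref{eq:carl} this gives
\[\int_I\int|b|^2|h_I|^2\dd X\dd\theta\leq C\int\tilde m_I^2|\hat h|^2\dd\zeta .\]
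By \eqref{eq:h}, the sum over the arcs of length $s$ is at most $C\min(1,sR)/\lambda$. We conclude by summing the square roots of these bounds over $l\geq0$.
\end{proof}

\subsection{The exponent $\frac17$ is sharp}\label{sec:sharp}
The construction works in every dimension $d\geq3$. In this subsection $\mu$ is the uniform measure on $B^d$ and $\rho(x):=1-|x|^2$.

\begin{Thm}\label{th:upper}
For every $d\geq3$ and $\kappa>0$ there is $C>0$ such that $\Delta_d(N)\leq CN^{\frac{d-2}{2d+1}+\kappa}$ for all $N$.
\end{Thm}

\begin{proof}
We may assume that $N$ is large. Let $\eps:=N^{-2/(2d+1)}$ and $n:=\lceil N^\kappa\rceil$, and fix an integer $q\geq1/\kappa$. Constants may depend on $d$ and $q$.

\smallskip

\textbf{Step 1: emptying the outer layer.} There are $L>2$ and a function $F\geq0$ on $\R$ such that $F^{1/q}$ is smooth, $F=0$ on $(-\infty,1]$, $F=1$ on $[L,\infty)$, and
\begin{equation}\label{eq:moments}
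\int_0^\infty(F(u)-1)u^j\dd u=0\qquad(0\leq j<d).
\end{equation}
To see this, let $\beta$ increase smoothly from $0$ to $1$ on $[1,2]$, and take $F=\beta^q+L^{-1}\varphi(\cdot/L)$. Here $\varphi\in C_c^\infty((1/2,1))$ has the moments $\int\varphi u^j=L^{-j}\int_0^\infty(1-\beta^q)u^j$. It can be chosen bounded uniformly in $L$, so $F\geq1/2$ on $[2,\infty)$ when $L$ is large.

Put $f:=F(\rho/\eps)$. For the half-space $H=\{x\cdot e>r\}$, let $\delta=1-r^2$. If $\delta\geq2L\eps$, polar coordinates give
\[\int_H(f-1)\dd\mu=\int_0^{L\eps}\big(F(\rho/\eps)-1\big)S_r(\rho)\dd\rho ,\]
where
\[S_r(\rho)=c\,(1-\rho)^{\frac{d-2}2}\int_{r/\sqrt{1-\rho}}^1(1-u^2)^{\frac{d-3}2}\dd u .\]
For $\rho\leq\delta/2$ we have $|S_r^{(d)}(\rho)|\leq C\delta^{-(d+1)/2}$. By \eqref{eq:moments} and Taylor's formula, the integral is $O(\eps^{d+1}\delta^{-(d+1)/2})$. In the same way, $\int(f-1)\dd\mu=O(\eps^{d+1})$. If $\delta\leq2L\eps$, then $H$ or its complement meets the ball in a cap of volume $O(\eps^{(d+1)/2})$. Integrating in $r$, we conclude that replacing $N\mu$ by $Nf\mu$ changes \eqref{eq:def} by at most
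\begin{equation}\label{eq:cost1}
CN\eps^{\frac{d+3}2}.
\end{equation}

\textbf{Step 2: approximation by simple measures.} We use a covering by cap-sized boxes, in the spirit of \cite{BaranyLarman}. The norms $|\xi|/\sqrt{\rho(x)}+|x\cdot\xi|/\rho(x)$ form a slowly varying metric on the open ball. By \cite[Theorem 1.4.10]{Hormander}, there is a partition of unity $(\chi_j)$, with $\chi_j\geq0$, subordinate to boxes $M_j\subset B^d$ with the following properties. The boxes have bounded overlap. On $M_j$ the function $\rho$ is comparable to a constant $\delta_j$. One side of $M_j$ is of order $\delta_j$, and the others are of order $\sqrt{\delta_j}$. When $M_j$ is mapped affinely onto the unit cube, the derivatives of $\rho/\delta_j$ and of all the $\chi_i$ are bounded uniformly. By comparing volumes, there are $O(\delta^{-(d-1)/2})$ boxes with $\delta\leq\delta_j\leq2\delta$.

We have $f=\sum_j\psi_j^q$, where
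\[\psi_j:=\chi_j\,f^{1/q}\Big(\sum_i\chi_i^q\Big)^{-1/q}.\]
Only boxes with $\delta_j\geq c\eps$ occur, and $\psi_j$ has bounded derivatives in the normalized coordinates of $M_j$.

Cut $M_j$ into $n^d$ congruent boxes, and identify one of them with $[0,1]^d$. On it, the derivatives of $\psi_j$ of order $l$ are $O(n^{-l})$. Let $C_2$ be a large constant. If $\psi_j(0)\leq C_2/n$, then $\psi_j^q=O(n^{-q})$ on this box, and we replace it by $0$. Otherwise we replace $\psi_j^q$ by its Taylor polynomial of degree $q-1$ at $0$, again with an error $O(n^{-q})$. After division by $\psi_j(0)^q$, this polynomial is $1+O(1/C_2)$. So it has positive coefficients in the Bernstein basis
\[\prod_{l=1}^d\binom q{i_l}u_l^{i_l}(1-u_l)^{q-i_l},\qquad0\leq i_1,\dots,i_d\leq q .\]

Each factor in this product is proportional to the density of an order statistic of $q+1$ independent uniform variables. Since $n^q\geq N$, we have obtained
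\[\Big\|Nf\mu-\sum_im_i\pi_i\Big\|_{TV}\leq C,\qquad m_i\geq0,\]
with $O(n^d)$ probability measures $\pi_i$ for each box $M_j$, supported in that box. Each $\pi_i$ is the image of the uniform measure on $[0,1]^k$, $k=d(q+1)$, under a map $\Phi_i$ which is affine on each of boundedly many simplices or products of simplices.

\smallskip

\textbf{Step 3: choice of the points.} Round the numbers $m_i$ independently to neighbouring integers $n_i$ with $\mathbb E\,n_i=m_i$. For each $i$, take the image under $\Phi_i$ of $n_i$ points given by Lemma \ref{lem:kron} below, independently of the rounding. Let $\X_i$ be this family, and fix a half-space $H$.

The set $\Phi_i^{-1}(H)$ is a union of boundedly many convex polytopes with boundedly many facets. By the lemma,
\[\mathbb E\,|\#(\X_i\cap H)-n_i\pi_i(H)|\leq C(\log N)^C .\]
This error vanishes unless $\partial H$ meets the box $M_j$ that carries $\pi_i$. The hyperplanes that meet $M_j$ have measure $O(\sqrt{\delta_j})$. Hence these errors contribute to the expectation of \eqref{eq:def} at most
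\begin{equation}\label{eq:cost2}
Cn^d(\log N)^C\sum_{\delta\geq c\eps\ \text{dyadic}}\delta^{-\frac{d-1}2}\delta^{\frac12}\leq Cn^d(\log N)^C\eps^{-\frac{d-2}2}.
\end{equation}

There are $O(n^d\eps^{-(d-1)/2})$ indices $i$. By independence, $\sum_i(n_i-m_i)\pi_i(H)$ and $\sum_i(n_i-m_i)$ have expected modulus $O(n^{d/2}\eps^{-(d-1)/4})$. As $d\geq3$, this is dominated by \eqref{eq:cost2}. Finally, $\sum_im_i=N+O(1+N\eps^{d+1})$. We add or delete points so as to have exactly $N$, and each such point changes \eqref{eq:def} by at most $2$.

By our choice of $\eps$, both $N\eps^{(d+3)/2}$ and $\eps^{-(d-2)/2}$ equal $N^{(d-2)/(2d+1)}$. Adding \eqref{eq:cost1} and \eqref{eq:cost2}, and recalling that $\kappa$ is arbitrary, we obtain the theorem.
\end{proof}

The last lemma is a randomized form of the lattice argument behind \cite{BeckChen,ChenTravaglini}.

\begin{Lem}\label{lem:kron}
Let $n\geq1$, and let $\alpha,\alpha'$ be independent and uniform in $\R^k/\mathbb Z^k$, which we identify with $[0,1)^k$. If $P\subset[0,1]^k$ is a convex polytope with at most $l$ facets, then
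\[\mathbb E\,\Big|\sum_{j=1}^n\mathbf 1_P(\alpha'+j\alpha)-n|P|\Big|\leq C_{k,l}(\log2n)^{l+1}.\]
\end{Lem}

\begin{proof}
We may assume that $P$ has interior points and that $n\geq2$. Write $P=\bigcap_{i\leq l}\{\lambda_i\geq0\}$, where the $\lambda_i$ are affine, $|\nabla\lambda_i|=1$, and $\lambda_i\leq\sqrt k$ on $P$. Let $\varphi$ be the trapezoidal function equal to $1$ on $[1/n,\sqrt k]$ and supported in $[0,\sqrt k+1]$. Then $\|\hat\varphi\|_1\leq C\log2n$.

The function $g:=\prod_i\varphi\circ\lambda_i$ is supported in $P$, and $\|g-\mathbf 1_P\|_1\leq C/n$. It is the Fourier transform of a measure of total variation at most $C(\log2n)^l$. Multiplying by a smooth cutoff equal to $1$ on the cube, we see that its Fourier coefficients $(g_\xi)_{\xi\in\mathbb Z^k}$ satisfy $\sum_\xi|g_\xi|\leq C(\log2n)^l$.

Each point $\alpha'+j\alpha$ is uniformly distributed, so replacing $\mathbf 1_P$ by $g$ changes the expectation by $O(1)$. For $\xi\neq0$, the number $\xi\cdot\alpha$ is uniform modulo $1$, whence $\mathbb E|\sum_{j\leq n}e^{2\pi ij\xi\cdot\alpha}|\leq C\log2n$. Summing over $\xi$ proves the lemma.
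\end{proof}

\section{Balls of higher dimension}\label{sec:higher}

The weight in Theorem \ref{th:lower} allows us to reach all dimensions by projection.

\begin{Thm}
For every $d\geq3$ and $\kappa>0$ there are $c,C>0$ such that, for all $N$,
\[c\,N^{\frac1{d+4}-\kappa}\leq\Delta_d(N)\leq C\,N^{\frac{d-2}{2d+1}+\kappa}.\]
In particular, $\Delta_d(N)$ is not bounded by any power of $\log N$.
\end{Thm}

\begin{proof}
The upper bound is Theorem \ref{th:upper}. For the lower bound, let $\X\subset B^d$ consist of $N$ points, and let $\mu$ be uniform on $B^d$. A uniform direction in a uniformly chosen three-dimensional subspace $E$ is uniform on $S^{d-1}$. So $\Delta(\mu,\X)$ is the average over $E$ of the discrepancies of the orthogonal projections of $\mu$ and $\X$ onto $E$. The projection of $\X$ lies in the unit ball of $E$, and the projection of $\mu$ is $\mu_\gamma$ with $\gamma=(d-3)/2$. Since $7+2\gamma=d+4$, Theorem \ref{th:lower} bounds each of these discrepancies from below by $cN^{1/(d+4)-\kappa}$.
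\end{proof}

\end{document}
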